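\documentclass[11pt]{amsart}

\usepackage{fullpage}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{hyp}[theo]{Assumption}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Ma}{\mathbb{M}}
\newcommand{\St}{\mathcal{S}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Lg}{\mathcal{L}}
\newcommand{\Pb}{\mathcal{P}}
\newcommand{\Cf}{\mathcal{C}}
\newcommand{\no}{{\rm n}}
\newcommand{\mub}{\overline{\mu}}

\begin{document}

\title{A short proof of the consistency of Adaptive Biasing Potential methods}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bena\"im and Br\'ehier proved that the weighted empirical distribution produced by an Adaptive Biasing Potential method converges almost surely to the target Gibbs distribution. Their proof solves a family of Poisson equations, and estimates the solutions and their derivatives uniformly in the bias.

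We give a proof which needs neither Poisson equations nor any rate of convergence to equilibrium. Following Kurtz's averaging method, we identify the limit points of the joint occupation measure of the bias and the process. The argument covers the Brownian, Langevin and extended dynamics, on compact and non-compact spaces, as well as the SPDE model.
\end{abstract}

\maketitle

\section{Introduction}

Averages with respect to a Gibbs distribution $\mu_\star$ are often computed along a trajectory of an ergodic diffusion. When $\mu_\star$ is multimodal, the trajectory is trapped for long periods. Adaptive biasing methods remove the traps by modifying the potential with a function learnt from the past of the trajectory, and compensate for this with weights; see~\cite{LRS} for an overview. The Adaptive Biasing Potential (ABP) method considered here originates in~\cite{DLLSF,MBCPS}. Its consistency is the main result of Bena\"im and Br\'ehier~\cite[Theorem~4.1]{BB}. The purpose of this article is to prove that result more simply.

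\subsection{The argument in a simplified framework}

Let $\mu_\star\propto e^{-V}dx$ on the torus $\T^d$, and let $\xi:\T^d\to\T^m$ be a reaction coordinate. The method simulates
\[
dX_t=-\nabla\bigl(V+\log G_t\circ\xi\bigr)(X_t)\,dt+\sqrt2\,dW_t .
\]
Its output $\mub_t$ is the empirical distribution of $X$ with weights $G_s(\xi(X_s))$, and $G_t$ is a smoothed version of the image of $\mub_t$ by $\xi$. If $G_t$ were frozen at a value $G$, then $X$ would have a generator $\Lg^G$ and the invariant distribution $\mu^G\propto(G\circ\xi)^{-1}\mu_\star$, which the weights turn back into $\mu_\star$. The difficulty is that $G_t$ moves, and is not known beforehand to converge.

We proceed in three steps. By It\^o's formula, the time average of $\Lg^{G_s}f(X_s)$ tends to $0$ for each test function $f$. Since $\dot G_s={\rm O}(1/s)$, an integration by parts shows that this remains true after multiplication by any Lipschitz function of $G_s$. Consequently, under any limit point of $\frac1t\int_0^t\delta_{(G_s,X_s)}ds$, the conditional law of $x$ given $G$ solves the stationary Fokker--Planck equation of $\Lg^G$, and so equals $\mu^G$. The weights then give $\mu_\star$, whatever the law of $G$ may be.

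\subsection{General framework and earlier work}

A proof on the torus was outlined in~\cite{BB16}, using a time change and the ODE method for self-interacting diffusions~\cite{BLR}. The ODE method has since been applied to related Adaptive Biasing Force algorithms on the torus~\cite{BBM,ELM}. The only proof we know in the general setting is that of~\cite{BB}. It requires exponential ergodicity uniformly in the bias (through Harris' and Girsanov's theorems), uniform gradient bounds for solutions of Poisson equations, including hypoelliptic ones, differentiability of these solutions with respect to the bias, and a smooth approximation of the normalization operator.

None of these steps appears below, and no estimate from~\cite{BB} is used. Beyond It\^o calculus and weak convergence of measures, the proof of Theorem~\ref{th:main} relies on H\"ormander's theorem, applied qualitatively to one operator at a time. (A non-reversible variant also uses the Lax--Milgram theorem.) The statement obtained is slightly stronger: the observable and the normalization need only be continuous. On the other hand, the Poisson equations also give the mean-square error~\cite[Proposition~4.5]{BB}, a separate result which we do not recover.

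The tools are classical, and our contribution is to show that they suffice here. Disintegrating a limiting occupation measure with respect to the slow variable is the method of Kurtz~\cite{Kurtz}; see also Borkar~\cite{Borkar} for stochastic approximation. Lemma~\ref{lem:averaging} is a pathwise version of it. The reweighting identity, the a priori bounds of Lemma~\ref{lem:stability} and the Langevin Lyapunov function are in~\cite{BB}, the last being of the type used in~\cite{MSH}. Pathwise tightness of self-interacting diffusions is obtained from a Lyapunov function in~\cite{Kurtzmann}. Lemma~\ref{lem:stationary} is a standard kind of uniqueness result (see~\cite{BKRS}), which we prove in full.

\subsection{Organization of the paper}

Sections~\ref{sec:framework} and~\ref{sec:ABP} introduce the dynamics and the algorithm. The theorem is stated in Section~\ref{sec:results} and proved in Section~\ref{sec:proof}. Section~\ref{sec:SPDE} applies the same argument to SPDEs. Appendix~\ref{sec:appendix} supplies a Lyapunov function needed only for the non-reversible variant.

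\section{Framework}\label{sec:framework}

\subsection{Potential and reaction coordinate}

Let $E=\R^a\times\T^{d-a}$ with $0\le a\le d$, and $\Ma=\T^m$. For $q$ in $E$ or in $\R^d$, let $\hat q=(q_1,\ldots,q_a,0,\ldots,0)\in\R^d$. The letters $c,C$ denote positive constants which may change from line to line.

\begin{hyp}\label{ass:model}
The maps $U:E\to\R$ and $\xi:E\to\Ma$ are smooth, $D\xi$ is bounded, and for some $\alpha,k>0$,
\[
\langle\hat q,\nabla U(q)\rangle\ge\alpha|\hat q|^2-C,\qquad |\nabla U(q)|\le C(1+|\hat q|)^k,\qquad q\in E.
\]
\end{hyp}

Integrating the first inequality along rays gives $U(q)\ge\frac\alpha4|\hat q|^2-C$.

\subsection{Examples of diffusion processes}\label{sec:examples}

A dynamics is specified by a state space $\St$, an energy $\En:\St\to\R$, a symmetric matrix $\Sigma$ and a skew-symmetric matrix $J$. We consider the following cases.
\begin{itemize}
\item {\bf Brownian dynamics:} $\St=E$, $\En=U$, $\Sigma=I$, $J=0$.
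\item {\bf Langevin dynamics:} $\St=E\times\R^d$, $\En(q,p)=U(q)+\frac12|p|^2$, $\xi(q,p)=\xi(q)$, and, for some $\gamma>0$,
\[
\Sigma=\sqrt\gamma\begin{pmatrix}0&0\\0&I\end{pmatrix},\qquad J=\begin{pmatrix}0&-I\\I&0\end{pmatrix}.
\]
\item {\bf Non-reversible Brownian dynamics:} $\St=E=\R^d$, $\En=U$, $\Sigma=I$, and $J$ is arbitrary.
\end{itemize}
For $x\in\St$, let $\|x\|$ be the Euclidean norm of its non-periodic coordinates. The sets $\{\|x\|\le R\}$ are compact.

This list contains all the finite dimensional models of~\cite[Section~2.2]{BB}. For the Brownian and Langevin models with potential $V$ on $\T^d$ or $\R^d$, take $U=V$. On $\R^d$, the first inequality of Assumption~\ref{ass:model} is part of~\cite[Assumption~2.1]{BB}, and it follows from~\cite[Assumption~2.3]{BB}, under which $V$ is bounded below. Both assumptions also give $V=V_1+V_2$, with $\nabla V_1$ bounded and $V_2$ convex of polynomial growth. The second inequality then follows from $|\nabla V_2(x)|\le\max_{|y-x|\le1}V_2(y)-V_2(x)$. For the {\bf extended dynamics}, $E$ is the product of the original space with $\Ma$, the reaction coordinate is the projection on $\Ma$, and $U$ is the sum of $V$ and a smooth coupling term with bounded gradient. Assumption~\ref{ass:model} therefore still holds.

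\subsection{Gibbs distributions and generators}

The target is the probability distribution $\mu_\star\propto e^{-\En}dx$ on $\St$. For a smooth function $G:\Ma\to(0,\infty)$, set $\En^G=\En+\log G\circ\xi$ and define the probability distribution
\begin{equation}\label{eq:muG}
\mu^G\propto e^{-\En^G}dx\propto(G\circ\xi)^{-1}\mu_\star .
\end{equation}
It has moments of all orders. The generator of the dynamics biased by $G$ is
\begin{equation}\label{eq:generator}
\Lg^Gf={\rm tr}(\Sigma^2\nabla^2f)-\bigl\langle(\Sigma^2+J)\nabla\En^G,\nabla f\bigr\rangle
=e^{\En^G}{\rm div}\bigl(e^{-\En^G}(\Sigma^2-J)\nabla f\bigr).
\end{equation}
By the last expression, its formal adjoint $\widetilde\Lg^G$ in $L^2(\mu^G)$ is obtained by changing $J$ into $-J$.

\section{ABP: construction and stability}\label{sec:ABP}

\begin{hyp}\label{ass:algo}
The kernel $K:\Ma\times\Ma\to(0,\infty)$ is smooth. The normalization $\no:\Cf^0(\Ma,(0,\infty))\to(0,\infty)$ is continuous for the uniform norm.
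\end{hyp}

Both conditions follow from~\cite[Assumptions~3.1 and~3.2]{BB}, under which $\no$ is Lipschitz continuous. Define the weight $w(G,x)=G(\xi(x))/\no(G)$. Given $x_0\in\St$ and $\mub_0\in\Pb(\St)$, the ABP system is
\begin{equation}\label{eq:ABP}
\begin{cases}
dX_t=-(\Sigma^2+J)\nabla\En^{G_t}(X_t)\,dt+\sqrt2\,\Sigma\,dW_t,\qquad X_0=x_0,\\[4pt]
\mub_t=\dfrac{\mub_0+\int_0^tw(G_s,X_s)\delta_{X_s}\,ds}{1+\int_0^tw(G_s,X_s)\,ds},\\[10pt]
G_t=\int_\St K(\cdot,\xi(x))\,\mub_t(dx).
\end{cases}
\end{equation}
In the notation of~\cite{BB}, where $K(\cdot,\zeta)$ is a probability density, $G_t=\overline F_t=e^{-A_t}$ and $F_t=G_t/\no(G_t)$. A solution is a continuous adapted process satisfying~\eqref{eq:ABP} for all $t\ge0$. Existence and uniqueness are the subject of~\cite[Theorem~3.4]{BB}; our results hold for any solution.

The process $G_t$ takes its values in
\[
\G=\Bigl\{\int_\Ma K(\cdot,\zeta)\,\eta(d\zeta)~;~\eta\in\Pb(\Ma)\Bigr\},
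\]
a set of smooth functions bounded below by $\min K>0$. We equip it with the $\Cf^1$ distance.

\begin{lemma}\label{lem:stability}
The set $\G$ is compact, and bounded in every $\Cf^\ell(\Ma)$. On $\G\times\St$, the weight $w$ is continuous and $c\le w\le C$. Every solution of~\eqref{eq:ABP} satisfies
\begin{equation}\label{eq:slow}
\|\dot G_t\|_{\Cf^1}\le\frac{C}{1+t},\qquad t\ge0.
\end{equation}
\end{lemma}

\begin{proof}
The map $\eta\mapsto\int K(\cdot,\zeta)\eta(d\zeta)$ is continuous from the compact space $\Pb(\Ma)$ to every $\Cf^\ell(\Ma)$: along a weakly convergent sequence, the derivatives converge pointwise and are equicontinuous. This gives the first claim. The second follows, since $\no$ is positive and continuous on $\G$. The third is read from
\[
\dot G_t=\frac{w(G_t,X_t)}{1+\int_0^tw(G_s,X_s)\,ds}\Bigl(K(\cdot,\xi(X_t))-G_t\Bigr).\qedhere
\]
\end{proof}

\section{Convergence results}\label{sec:results}

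The following statement contains~\cite[Theorem~4.1 and Corollary~4.2]{BB}.

\begin{theo}\label{th:main}
Consider any of the dynamics of Section~\ref{sec:examples}, under Assumptions~\ref{ass:model} and~\ref{ass:algo}, and any solution of~\eqref{eq:ABP}. Almost surely, for all bounded continuous functions $\varphi:\St\to\R$,
\[
\mub_t(\varphi)\underset{t\to\infty}\longrightarrow\mu_\star(\varphi).
\]
\end{theo}

\begin{cor}\label{cor:bias}
Almost surely, the bias $A_t=-\log G_t$ converges to $-\log\int_\St K(\cdot,\xi(x))\mu_\star(dx)$ in every $\Cf^\ell(\Ma)$.
\end{cor}

\begin{proof}
Apply the continuous map from the proof of Lemma~\ref{lem:stability} to the image of $\mub_t$ by $\xi$, and use $G_t\ge\min K$.
\end{proof}

\section{Proof of Theorem~\ref{th:main}}\label{sec:proof}

We first prove a deterministic lemma, and then check its three hypotheses.

\subsection{Averaging along a path}

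In this subsection $\St$ may be any Polish space, and $(\mu^G)_{G\in\G}$ any family in $\Pb(\St)$.

\begin{lemma}\label{lem:averaging}
Let $t\mapsto(G_t,X_t)\in\G\times\St$ be a continuous path, with $G_t$ continuously differentiable and satisfying~\eqref{eq:slow}. Let $(\Phi_j)_{j\ge1}$ be bounded continuous functions on $\G\times\St$. Assume that
\begin{itemize}
\item[(a)] the measures $\frac1t\int_0^t\delta_{X_s}ds$, $t\ge1$, are tight;
\item[(b)] $\int_0^t\Phi_j(G_s,X_s)\,ds={\rm o}(t)$ for every $j$;
\item[(c)] if $G\in\G$ and $\nu\in\Pb(\St)$ satisfy $\nu(\Phi_j(G,\cdot))=0$ for every $j$, then $\nu=\mu^G$.
\end{itemize}
Then $\int_0^t\Psi(G_s,X_s)\,ds={\rm o}(t)$ for every bounded continuous function $\Psi$ such that $\mu^G(\Psi(G,\cdot))=0$ for all $G\in\G$.
\end{lemma}

\begin{proof}
By (a) and the compactness of $\G$, the measures $\Gamma_t=\frac1t\int_0^t\delta_{(G_s,X_s)}ds$, $t\ge1$, are tight. It is thus enough to show that $\Gamma(\Psi)=0$ for each limit point $\Gamma$ of $\Gamma_t$ as $t\to\infty$. Disintegrate $\Gamma(dG,dx)=\rho(dG)\,\nu_G(dx)$.

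Fix $j$ and a Lipschitz function $g:\G\to\R$, and let $N_t=\int_0^t\Phi_j(G_s,X_s)ds$. By~\eqref{eq:slow}, the function $s\mapsto g(G_s)$ is Lipschitz, with derivative at most $C/(1+s)$ in absolute value. An integration by parts and (b) give
\[
\Bigl|\int_0^tg(G_s)\Phi_j(G_s,X_s)\,ds\Bigr|\le\|g\|_\infty|N_t|+C\int_0^t\frac{|N_s|}{1+s}\,ds={\rm o}(t).
\]
Hence $\int g(G)\,\nu_G(\Phi_j(G,\cdot))\,\rho(dG)=0$. Lipschitz functions are dense in $\Cf^0(\G)$, so for $\rho$-almost every $G$ we have $\nu_G(\Phi_j(G,\cdot))=0$ for all $j$. By (c), $\nu_G=\mu^G$ for these $G$, and therefore $\Gamma(\Psi)=0$.
\end{proof}

Choose a sequence $(f_j)$ in $\Cf_c^\infty(\St)$ such that each $f\in\Cf_c^\infty(\St)$ is a $\Cf^2$ limit of functions $f_j$ supported in a common compact set. We will apply the lemma to the bounded continuous functions
\[
\Phi_j(G,x)=\Lg^Gf_j(x).
\]

\subsection{Martingale estimates}

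\begin{lemma}\label{lem:martingale}
Conditions {\rm(a)} and {\rm(b)} hold almost surely.
\end{lemma}

\begin{proof}
If $M$ is a continuous local martingale with $M_0=0$ and $\varepsilon>0$, then $\exp(2\varepsilon M-2\varepsilon^2\langle M\rangle)$ is a nonnegative supermartingale. Thus
\begin{equation}\label{eq:mart}
\sup_{t\ge0}\,\bigl(M_t-\varepsilon\langle M\rangle_t\bigr)<\infty\quad\text{almost surely}.
\end{equation}
It\^o's formula gives $\int_0^t\Phi_j(G_s,X_s)ds=f_j(X_t)-f_j(x_0)-M_t$, with $\langle M\rangle_t\le C_jt$. Applying~\eqref{eq:mart} to $\pm M$, with $\varepsilon=1,\frac12,\frac13,\ldots$, shows that $M_t={\rm o}(t)$. This proves (b).

For (a), we use a smooth function $\Theta:\St\to[0,\infty)$ such that
\begin{equation}\label{eq:Lyapunov}
\Lg^G\Theta+c\,|\Sigma\nabla\Theta|^2\le C-c\,\|x\|^2\qquad\text{for all }G\in\G,~x\in\St.
\end{equation}
The biasing force $B=-\nabla(\log G\circ\xi)$ is bounded, uniformly in $G\in\G$. In the Brownian case, take $\Theta=\frac12|\hat q|^2$. Then $\nabla\Theta=\hat q$ and
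\[
\Lg^G\Theta=a-\langle\hat q,\nabla U\rangle+\langle B,\hat q\rangle .
\]
In the Langevin case, take $\Theta=U-\inf U+\frac14|p|^2+\frac14|p+\gamma\hat q|^2$. Then $\nabla_p\Theta=p+\frac\gamma2\hat q$ and
\[
\Lg^G\Theta=\gamma d+\tfrac\gamma2|\hat p|^2-\gamma|p|^2-\tfrac\gamma2\langle\hat q,\nabla U\rangle+\bigl\langle B,p+\tfrac\gamma2\hat q\bigr\rangle .
\]
In both cases $\Lg^G\Theta\le C-c\|x\|^2$ by Assumption~\ref{ass:model}, and $|\Sigma\nabla\Theta|\le C\|x\|$. So~\eqref{eq:Lyapunov} holds after decreasing $c$. For the non-reversible variant, $\Theta$ is constructed in Appendix~\ref{sec:appendix}.

The local martingale part $M$ of $\Theta(X_t)$ has bracket $2\int_0^t|\Sigma\nabla\Theta(X_s)|^2ds$. Since $\Theta\ge0$, It\^o's formula and~\eqref{eq:Lyapunov} yield
\[
c\int_0^t\|X_s\|^2ds\le\Theta(x_0)+Ct+M_t-\frac c2\langle M\rangle_t .
\]
By~\eqref{eq:mart}, $\sup_{t\ge1}\frac1t\int_0^t\|X_s\|^2ds<\infty$ almost surely, and (a) follows from Markov's inequality.
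\end{proof}

\subsection{The stationary equation}

We recall H\"ormander's theorem~\cite[Theorem~1.1]{H}: if $Y_0,\ldots,Y_r$ are smooth real vector fields which, with their iterated brackets, span the tangent space at each point, then every distribution $h$ solving $(Y_0+\sum_{i\ge1}Y_i^2)h=0$ is a smooth function.

\begin{lemma}\label{lem:stationary}
Condition {\rm(c)} holds.
\end{lemma}

\begin{proof}
Let $G$ and $\nu$ be as in (c). By the choice of the $f_j$, $\nu(\Lg^Gf)=0$ for all $f\in\Cf_c^\infty(\St)$. Let $h$ be the nonnegative distribution obtained by dividing $\nu$ by the smooth positive density of $\mu^G$. Then $\widetilde\Lg^Gh=0$. In the Brownian cases $\widetilde\Lg^G$ is elliptic. In the Langevin case,
\[
\widetilde\Lg^G=\gamma\Delta_p+Y_0,\qquad Y_0=-\langle p,\nabla_q\rangle+\langle\nabla_q\En^G-\gamma p,\nabla_p\rangle,\qquad[\partial_{p_i},Y_0]=-\partial_{q_i}-\gamma\partial_{p_i}.
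\]
By H\"ormander's theorem, $h$ is a smooth function in all cases.

The function $v=e^{-h}$ takes values in $(0,1]$, and $\widetilde\Lg^Gv=v\,|\Sigma\nabla h|^2$. For $R\ge1$, let $\chi_R(x)=\chi(\|x\|^2/R)$, where $\chi\in\Cf_c^\infty(\R)$ is nonnegative and $\chi(0)=1$. Since $\nabla\En^G$ has polynomial growth, $R\,|\Lg^G\chi_R|$ is bounded by a polynomial in $\|x\|$ which does not depend on $R$. Therefore
\[
\int\chi_R\,v\,|\Sigma\nabla h|^2\,d\mu^G=\int v\,\Lg^G\chi_R\,d\mu^G\le\frac CR .
\]
Letting $R\to\infty$, Fatou's lemma gives $\Sigma\nabla h=0$. In the Brownian cases, $h$ is constant. In the Langevin case, $h$ depends only on $q$, and the equation $\widetilde\Lg^Gh=0$ becomes $\langle p,\nabla_qh\rangle=0$ for all $p$, so $h$ is again constant. As $\nu$ and $\mu^G$ both have mass one, $\nu=\mu^G$.
\end{proof}

\subsection{Proof of convergence}\label{sec:conclusion}

Fix a trajectory for which (a) and (b) hold, and a bounded continuous function $\varphi$. Set
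\[
\Psi(G,x)=w(G,x)\bigl(\varphi(x)-\mu_\star(\varphi)\bigr).
\]
This function is bounded and continuous. By~\eqref{eq:muG}, the measure $w(G,\cdot)\mu^G$ is a multiple of $\mu_\star$, so $\mu^G(\Psi(G,\cdot))=0$ for every $G\in\G$. Lemma~\ref{lem:averaging} and the bound $w\ge c$ now give
\[
\mub_t(\varphi)-\mu_\star(\varphi)=\frac{\mub_0(\varphi)-\mu_\star(\varphi)+\int_0^t\Psi(G_s,X_s)\,ds}{1+\int_0^tw(G_s,X_s)\,ds}\underset{t\to\infty}\longrightarrow0 .
\]
Theorem~\ref{th:main} is proved.\qed

\section{The SPDE case}\label{sec:SPDE}

This section is not needed for Theorem~\ref{th:main}. It shows that Lemma~\ref{lem:averaging} also yields the infinite dimensional result~\cite[Theorem~7.4]{BB}.

\subsection{The model}

Let $\St=H=L^2(0,1)$, let $\Delta$ be the Dirichlet Laplacian, and let $\lambda$ be the centered Gaussian measure with covariance $(-\Delta)^{-1}$. Let $\mathcal V:\R\to\R$ and $\xi:H\to\Ma$ be smooth, with bounded first and second derivatives. Set $V(u)=\int_0^1\mathcal V(u(y))dy$ and $\mu_\star\propto e^{-V}\lambda$. The first line of~\eqref{eq:ABP} is replaced by the equation, understood in the mild sense,
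\begin{equation}\label{eq:SPDE}
dX_t=\bigl(\Delta X_t+b^{G_t}(X_t)\bigr)dt+\sqrt2\,dW_t,\qquad b^G=-D(V+\log G\circ\xi),
\end{equation}
where $W$ is a cylindrical Wiener process for a filtration $(\mathcal F_t)$. Lemma~\ref{lem:stability} is unchanged, and the map $(G,u)\mapsto b^G(u)$ is bounded and Lipschitz from $\G\times H$ to $H$.

Let $(P_r^G)_{r\ge0}$ be the Markov semigroup of~\eqref{eq:SPDE} with $G_t$ frozen at $G$. We use one classical fact on gradient systems with a fixed potential (see~\cite[Section~8.6]{DPZ}): this semigroup has a unique invariant probability distribution, namely $\mu^G\propto(G\circ\xi)^{-1}e^{-V}\lambda$.

\subsection{Convergence result}

\begin{theo}
Under Assumption~\ref{ass:algo}, the conclusions of Theorem~\ref{th:main} and Corollary~\ref{cor:bias} hold for this model.
\end{theo}

\begin{proof}
We check (a), (b) and (c) for the countable family
\[
\Phi(G,u)=P_r^Gf(u)-f(u).
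\]
Here $r\in\mathbb Q\cap(0,1]$, and $f$ is $\cos\langle\cdot,e\rangle$ or $\sin\langle\cdot,e\rangle$, with $e$ in a countable dense subset of $H$. Each $\Phi$ is bounded, and is Lipschitz by Gronwall's lemma. Section~\ref{sec:conclusion} and the proof of Corollary~\ref{cor:bias} then apply without change.

(a) Enlarging the probability space, let $Z$ be the stationary solution of $dZ_t=\Delta Z_tdt+\sqrt2\,dW_t$ with $Z_0\sim\lambda$ independent of $W$. It is ergodic. Birkhoff's theorem, applied to compact sets of $\lambda$-measure close to $1$, shows that its occupation measures are almost surely tight. Moreover,
\[
X_t-Z_t=e^{t\Delta}(x_0-Z_0)+\int_0^te^{(t-s)\Delta}b^{G_s}(X_s)\,ds
\]
stays in a (random) compact subset of $H$. Indeed, the first term is continuous and tends to $0$, and the second is bounded in $H_0^1(0,1)$ because $\|e^{t\Delta}\|_{H\to H_0^1}\le Ct^{-1/2}e^{-t}$.

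(b) Let $Y_s=f(X_{s+r})-P_r^{G_s}f(X_s)$, which is bounded and $\mathcal F_{s+1}$-measurable. On $[s,s+r]$, compare $X$ with the solution started from $X_s$, driven by the same noise, with bias frozen at $G_s$. By~\eqref{eq:slow} and Gronwall's lemma they differ by at most $C/(1+s)$, so $|\E[Y_s\,|\,\mathcal F_s]|\le C/(1+s)$. Hence $|\E[Y_sY_{s'}]|\le C/(1+s')$ when $s'\ge s+1$, and $\E(\int_0^tY_sds)^2\le Ct$. The Borel--Cantelli lemma along $t=n^2$ and the boundedness of $Y$ give $\int_0^tY_sds={\rm o}(t)$ almost surely. Finally, $\int_0^t\Phi(G_s,X_s)ds=-\int_0^tY_sds+{\rm O}(1)$.

(c) If $\nu$ annihilates every $\Phi(G,\cdot)$, then $\nu P_r^G$ and $\nu$ have the same characteristic function for rational $r\in(0,1]$. By continuity of paths and the semigroup property, $\nu P_r^G=\nu$ for all $r\ge0$. Thus $\nu=\mu^G$.
\end{proof}

\appendix

\section{A Lyapunov function for the non-reversible variant}\label{sec:appendix}

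We prove~\eqref{eq:Lyapunov} when $\St=\R^d$, $\Sigma=I$ and $J$ is arbitrary, which is the variant mentioned in~\cite[Remark~2.2]{BB}. The function $|x|^2$ may fail in this case. We obtain $\Theta$ from the Lax--Milgram theorem instead, an idea borrowed from~\cite{CG}.

Let $\Lg=\Delta-\langle(I+J)\nabla U,\nabla\rangle$. For $u\in\Cf_c^\infty(\R^d)$, integration by parts and Young's inequality give
\[
\int\langle x,\nabla U\rangle u^2d\mu_\star=\int\bigl(d\,u^2+2u\langle x,\nabla u\rangle\bigr)d\mu_\star\le\int\Bigl(d\,u^2+\frac\alpha2|x|^2u^2+\frac2\alpha|\nabla u|^2\Bigr)d\mu_\star .
\]
Let $\kappa=\alpha^2/8$. By Assumption~\ref{ass:model}, $\kappa\int|x|^2u^2d\mu_\star\le\int(\frac12|\nabla u|^2+Cu^2)d\mu_\star$. Consider the form
\[
Q(u,v)=\int\Bigl(\langle\nabla u,\nabla v\rangle+v\,\langle J\nabla U,\nabla u\rangle+(\Lambda-\kappa|x|^2)uv\Bigr)d\mu_\star .
\]
The middle term contributes nothing when $u=v$, since ${\rm div}(e^{-U}J\nabla U)=0$. So if $\Lambda>0$ is large enough, then $Q(u,u)\ge\frac12\|u\|_{H^1(\mu_\star)}^2$ on $H_0^1(B_R)$ for every ball $B_R=\{|x|<R\}$.

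By the Lax--Milgram theorem, there is $\phi_R\in H_0^1(B_R)$ with $Q(\phi_R,v)=\kappa\int|x|^2v\,d\mu_\star$ for all $v\in H_0^1(B_R)$. Taking $v=\max(-\phi_R,0)$ shows that $\phi_R\ge0$. Taking $v=\phi_R$ shows that $\phi_R$ is bounded in $H^1(\mu_\star)$, uniformly in $R$. A weak limit point $\phi\ge0$ as $R\to\infty$ solves $(\Lambda-\kappa|x|^2-\Lg)\phi=\kappa|x|^2$, and is smooth by elliptic regularity. Then $\Theta=\log(1+\phi)\ge0$ satisfies
\[
\Lg\Theta+|\nabla\Theta|^2=\frac{\Lg\phi}{1+\phi}=\Lambda-\kappa|x|^2-\frac{\Lambda}{1+\phi}\le\Lambda-\kappa|x|^2 .
\]
The biasing force $B$ is bounded, so $\Lg^G\Theta-\Lg\Theta=\langle(I+J)B,\nabla\Theta\rangle\le C+\frac12|\nabla\Theta|^2$, and~\eqref{eq:Lyapunov} follows.

\end{document}
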